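\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\eps{\varepsilon}
\def\M{\mathcal M}
\def\cN{\mathcal N}
\def\cT{\mathcal T}
\def\cZ{\mathcal Z}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\par\smallskip\noindent\textsc{Step #1}.}

\title{Crandall-Lions Viscosity Solutions for Path-Dependent PDEs:\\ the Sharp Growth Classes for Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

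\begin{abstract}
We determine how fast semicontinuous viscosity sub- and supersolutions of the path-dependent heat equation may grow before the comparison theorem breaks down. Let $G\geq1$ be any functional whose logarithm is uniformly continuous in the path. Comparison holds under the bound $Ce^{\lambda G}$ if $\lambda<\lambda^*(G)$ and fails if $\lambda>\lambda^*(G)$. Here $\lambda^*(G)$ is the least asymptotic ratio of the Cameron-Martin action to $G$ along paths which escape in finite time. Above the threshold there is a non-trivial non-negative classical solution with zero terminal condition, so that Widder's theorem is false on the space of paths. The same criterion is necessary and sufficient for comparison in the class $Ce^{CG}$ for fully nonlinear uniformly parabolic equations, and it is sufficient for degenerate ones. T\"acklind's condition appears as one member of a one-parameter family of exact integral tests.
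\end{abstract}

\section{Introduction}

The model case for second-order equations on the space of continuous paths is the path-dependent heat equation
\begin{equation}\label{heat}
\begin{cases}
\partial_t u(t,x)+\frac12\tr\big[D^2u(t,x)\big]=0, \qquad &(t,x)\in[0,T)\times C([0,T];\R^d),\\
u(T,x)=\xi(x), &x\in C([0,T];\R^d),
\end{cases}
\end{equation}
where $\partial_t$ and $D$ are the horizontal and vertical derivatives of Dupire \cite{Dup}. Cosso and Russo \cite{CR} studied its viscosity solutions in the sense of Crandall and Lions. Their main result, Theorem 4.2 in \cite{CR}, compares a subsolution bounded from above with a supersolution bounded from below, when $\xi$ is bounded and continuous.

Later work has enlarged the class of equations. Bellman equations are treated by Zhou \cite{Zho} and by Cosso, Gozzi, Rosestolato and Russo \cite{CGRR}, and general fully nonlinear equations by Tang and Zhou \cite{TZ}. See also \cite{Gom} for first-order equations, and \cite{EKTZ,RTZ} for a different notion of solution, based on tangency in expectation. The second-order Crandall-Lions theory has however remained within polynomial growth. Its test functions grow polynomially and its extrema are global in the path, so a function of faster growth may admit no test function at all.

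For the heat equation on $\R^d$ the admissible growth has long been understood. Tychonoff \cite{Tyc} proved uniqueness under the bound $Ce^{C|y|^2}$, and T\"acklind \cite{Tac} found the exact radial classes. In the form given in \cite{Gri}, his condition on a bound $e^{g(|y|)}$ is $\int^\infty r\,dr/g(r)=\infty$. Bounds which are singular in time are considered in \cite{CK,HL}. By Widder's theorem \cite{Wid}, non-negative solutions need no bound. On the space of paths the question is wider, since there are many inequivalent ways of measuring a path, and a continuous functional need not be bounded on balls.

We answer it in terms of the action $I_t(h)=\frac12\int_0^t|\dot h|^2ds$. Call a path $h\colon[0,\zeta)\to\R^d$, $\zeta\leq T$, \emph{escaping} if its action is finite before $\zeta$ and it has no limit at $\zeta$. For a functional $G\geq1$ whose logarithm is uniformly continuous in $x$, set
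\begin{equation}\label{lambda}
\lambda^*(G):=\inf_{h\text{ escaping}}\ \limsup_{t\uparrow\zeta}\frac{I_t(h)}{G(t,h)}\ \in[0,\infty].
\end{equation}
Our main result (Theorem \ref{T:Main}) states that comparison for \eqref{heat} holds under the bound $u-w\leq Ce^{\lambda G}$ if $\lambda<\lambda^*(G)$. If $\lambda>\lambda^*(G)$, uniqueness fails even among non-negative classical solutions. The theorem of \cite{CR} is the case $G=1$. For fully nonlinear equations with ellipticity constants $\nu\leq\kappa$, the two thresholds become $\lambda^*(G)/\kappa$ and $\lambda^*(G)/\nu$. Thus all uniformly parabolic equations satisfying our assumptions have the same comparison classes $Ce^{CG}$: those for which no escaping path has $I_t(h)=O(G(t,h))$.

The method also gives explicit tests (Corollary \ref{C:Tests}). For $1\leq m\leq\infty$ and any non-decreasing $g\geq1$, comparison holds under the bound $C\exp g(\|x\|_{L^m(0,t)})$ if and only if
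\[
\int_1^\infty\Big(\frac{r^2}{g(r)}\Big)^{1/(1+2/m)}\,\frac{dr}r=\infty .
\]
For $m=\infty$ this is T\"acklind's condition. A similar test governs classes of H\"older type, whose members may be unbounded on the unit ball. Two limitations should be noted. We do not decide the case $\lambda=\lambda^*(G)\in(0,\infty)$. Moreover, our nonlinear equations have bounded drift and diffusion, whereas \cite{Zho,TZ} allow these to grow linearly.

Formula \eqref{lambda} is suggested by probability. Along Brownian motion, a non-trivial non-negative solution with $\xi=0$ is a strict local martingale. Its exit measure \cite{Fol} lives on exploding paths, and by the Cameron-Martin formula its size under a drift $\dot h$ should be about $e^{I_t(h)}$. Our proof is analytic and has two halves, neither of which involves a growth assumption. First, if comparison fails, then $u-w\geq e^{(1-o(1))I_t(h)}$ along a path close to some escaping $h$ (Theorem \ref{T:Path}). This is a relative of the theorems of Iversen type on asymptotic paths of subharmonic functions \cite{Car,LRW}, and it uses the logarithmic transformation \cite{Fle}. Second, every tube around an escaping path supports a non-negative solution of size at most $e^{(1+o(1))I_t(h)}$ (Theorem \ref{T:Null}). It is obtained from a subsolution by a multiplicative compensation, in the spirit of \cite{IW}.

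The first half needs a local theory for semicontinuous semisolutions. As in \cite{CR}, we generate extrema by a smooth variational principle, which we derive from a bump function by the argument of \cite{DGZ}. We then restore compactness with a Lyapunov function, a device familiar from \cite{FK}. Finally, we double the variables with a variant of the penalty of \cite{Zho}.

Section \ref{S:Der} collects what we need on pathwise derivatives, and Section \ref{S:Var} contains the variational principle. Section \ref{S:Visc} presents the local theory, whose two longer proofs are in Appendices \ref{AppA} and \ref{AppB}. The comparison theorem and its consequences are in Section \ref{S:Comp}.

\section{Pathwise derivatives}\label{S:Der}

Let $\hat\Lambda:=[0,T]\times D([0,T];\R^d)$, where $D([0,T];\R^d)$ consists of the c\`adl\`ag paths, and let $\Lambda:=[0,T]\times C([0,T];\R^d)$. We write
\[
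\|x\|_t:=\sup_{s\leq t}|x(s)|,\qquad d_\infty\big((t,x),(t',x')\big):=|t-t'|+\|x(\cdot\wedge t)-x'(\cdot\wedge t')\|_T .
\]
Points at distance zero are identified. Then $\hat\Lambda$ and $\Lambda$ are complete metric spaces, and $p=(t,x)$ makes sense as soon as $x$ is defined on $[0,t]$. A point $(t,x)\in\Lambda$ is a \emph{continuation} of $(t_0,x_0)$ if $t\geq t_0$ and $x=x_0$ on $[0,t_0]$.

\begin{defn}
Let $\varphi\colon\hat\Lambda\to\R$. For $t<T$, the \textbf{horizontal derivative} $\partial_t\varphi(t,x)$ is the right derivative at $0$ of $s\mapsto\varphi(t+s,x(\cdot\wedge t))$; moreover $\partial_t\varphi(T,x):=\lim_{t\uparrow T}\partial_t\varphi(t,x)$. The \textbf{vertical derivatives} $D\varphi(t,x)$ and $D^2\varphi(t,x)$ are the gradient and Hessian at $0$ of $y\mapsto\varphi(t,x+y1_{[t,T]})$. We write $\varphi\in C^{1,2}$ if $\varphi,\partial_t\varphi,D\varphi,D^2\varphi$ exist and are continuous on $\hat\Lambda$, and $\varphi\in C_b^{1,2}$ if they are also bounded.
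\end{defn}

These are the definitions of \cite{CR}. Suppose that $\partial_t\varphi$ agrees on $\{t<T\}$ with a map $k$ continuous on $\hat\Lambda$. Then $\partial_t\varphi=k\circ\pi$, where $\pi$ removes the jump at time $T$ and is $1$-Lipschitz. So it suffices to compute $\partial_t\varphi$ for $t<T$. The sum $\|\varphi\|_{1,2}$ of the four supremum norms makes $C_b^{1,2}$ a Banach space. Indeed, a continuous function with continuous right derivative is $C^1$, so uniform limits can be differentiated along horizontal and vertical lines.

\begin{lem}\label{L:Running}
Let $\mathcal O\subset\hat\Lambda$ be an open set which contains, with each point $(t,x)$, the closure of $\{(s,x)\colon s\leq t\}$. If $k$ is continuous on $\mathcal O$, so are $\sup_{s\leq t}|k(s,x)|$ and $\int_0^tk(s,x)\,ds$. The integral has horizontal derivative $k$ and vertical derivatives zero.
\end{lem}
\begin{proof}
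The map $s\mapsto(s,x)$ is c\`adl\`ag in $\hat\Lambda$, so the closure above is compact. Moreover $d_\infty((s\wedge t,x),(s\wedge t',x'))\leq d_\infty((t,x),(t',x'))$. Hence $k(s\wedge t',x')\to k(s\wedge t,x)$ uniformly in $s$ as $(t',x')\to(t,x)$. This gives continuity, and the derivatives follow from the definition.
\end{proof}

Running suprema are not differentiable, but they can be used as factors. We say that $c\colon\hat\Lambda\to\R$ is \emph{frozen} at $(t,x)$ if it is continuous there and
\[
c\big((t+s)\wedge T,x(\cdot\wedge t)\big)=c(t,x)=c(t,x+y1_{[t,T]})\qquad\text{for all small $s\geq0$ and $y$.}
\]
For instance, let $k$ and $\chi$ be continuous, with $\chi$ constant on $[0,r]$. Then $\chi(\sup_{s\leq t}|k(s,x)|)$ is frozen wherever $|k(t,x)|<r$.

\begin{lem}\label{L:Frozen}
Let $f\in C^{1,2}$ and let $c$ be frozen at every point of the closed support of $f$. Then $cf\in C^{1,2}$, and its derivatives are those of $f$ multiplied by $c$. The same holds on any open subset of $\hat\Lambda$.
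\end{lem}
\begin{proof}
Off the support, everything vanishes in a neighbourhood of the point. On the support, $c$ is continuous and factors out of the difference quotients of $cf$ and of $cDf$.
\end{proof}

The functional It\^o formula (\cite{Dup,CF}; in this generality, Theorem 2.1 in \cite{CR}) states that
$d\varphi(s,Z)=\partial_t\varphi\,ds+D\varphi\cdot dZ+\frac12\tr[D^2\varphi\,d[Z]]$
for $\varphi\in C^{1,2}$ and every continuous semimartingale $Z$. We only need the following consequence, in which $W$ is a $d$-dimensional Brownian motion.

\begin{lem}\label{L:Ito}
Let $\varphi\in C^{1,2}$, $p=(t,x)\in\Lambda$ with $t<T$, $b\in\R^d$ and $\sigma\in\R^{d\times d}$. Let $Z=x$ on $[0,t]$ and $Z_s=x(t)+b(s-t)+\sigma(W_s-W_t)$ for $s>t$. Let $\tau_r$ be the first $s>t$ with $d_\infty((s,Z),p)=r$. Then
\[
\lim_{r\downarrow0}\frac{\E[\varphi(\tau_r,Z)]-\varphi(p)}{\E[\tau_r-t]}=\partial_t\varphi(p)+b\cdot D\varphi(p)+\tfrac12\tr\big[\sigma\sigma^\top D^2\varphi(p)\big].
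\]
In particular, if $p$ is a local maximum of $\varphi$ on $\Lambda$, then $\partial_t\varphi(p)\leq0$, $D\varphi(p)=0$ and $D^2\varphi(p)\leq0$.
\end{lem}
\begin{proof}
Apply the It\^o formula on $[0,T-t]$ to $(s,\omega)\mapsto\varphi(t+s,x1_{[0,t)}+\omega(\cdot-t)1_{[t,T]})$, and use the continuity of the derivatives at $p$. At a local maximum the limit is non-positive for all $b$ and $\sigma$.
\end{proof}

\section{Bump functions and a variational principle on $\Lambda$}\label{S:Var}

From now on, $\theta\in C^\infty(\R)$ is a fixed non-increasing function, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\begin{lem}\label{L:Bump}
For $p_0\in\Lambda$ and $\rho>0$ there is $b_{p_0,\rho}\in C_b^{1,2}$ with values in $[0,1]$, equal to $1$ near $p_0$ and to $0$ outside the ball of centre $p_0$ and radius $19\rho$. Moreover $\|b_{p_0,\rho}\|_{1,2}\leq C_\rho$, with $C_\rho$ independent of $p_0$.
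\end{lem}
\begin{proof}
Let $p_0=(t_0,x_0)$, $a=x_0(t_0)$ and $f(t,x)=\theta(|t-t_0|/\rho)\,\theta(|x(t)-a|/\rho)$. On the support of $f$ we have $|x(t)-a|\leq2\rho$. If $\|x_0-a\|_{t_0}<5\rho$, set $c=\theta(\|x-a\|_t/(6\rho))$, which is frozen on that support. Otherwise, let $t_1$ be the last time before $t_0$ at which $|x_0-a|=5\rho$, and set
\[
c(t,x)=1_{\{t\geq t_1\}}\,\theta\Big(\frac{\|x-x_0\|_{t_1}}\rho\Big)\,\theta\Big(\frac1{6\rho}\sup_{t_1\leq s\leq t}|x(s)-a|\Big).
\]
Take $(t,x)$ in the support of $f$. If $t>t_1$, then $c$ is frozen at $(t,x)$ as before. If $t<t_1$, then $c=0$ nearby. If $t=t_1$, then $|x(t_1)-x_0(t_1)|\geq3\rho$, so again $c=0$ nearby.

By Lemma \ref{L:Frozen}, $b_{p_0,\rho}:=cf$ belongs to $C_b^{1,2}$, with norm at most $\|f\|_{1,2}$. All factors equal $1$ near $p_0$. Where $cf\neq0$ we have $|t-t_0|<2\rho$ and $|x(s\wedge t)-x_0(s\wedge t_0)|<17\rho$ for every $s$.
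\end{proof}

To make maxima strict we shall use
\[
\Gamma_p:=\sum_{j\geq1}\frac{2^{-j}}{1+C_{1/j}}\,(1-b_{p,1/j})\ \in C_b^{1,2}.
\]
This map is non-negative, vanishes at $p$ with its derivatives, and is bounded away from zero outside each ball centred at $p$.

\begin{thm}\label{T:Var}
Let $J\colon\Lambda\to[-\infty,\infty)$ be upper semicontinuous with finite supremum. For every $\eps>0$ there is $\psi\in C_b^{1,2}$, with $\|\psi\|_{1,2}\leq\eps$, such that $J+\psi$ attains its maximum on $\Lambda$.
\end{thm}
\begin{proof}
We follow \cite{DGZ}. Let $\mathcal U_n$ be the set of $\psi\in C_b^{1,2}$ such that $\{J+\psi>\sup(J+\psi)-\eta\}$ has diameter at most $1/n$ for some $\eta>0$. This set is open. Given any $\psi$ and $\eta>0$, choose $p_0$ with $(J+\psi)(p_0)>\sup(J+\psi)-\eta/2$, and let $\rho=1/(38n)$. Then $\psi+\eta b_{p_0,\rho}$ belongs to $\mathcal U_n$ and lies within $\eta C_\rho$ of $\psi$. So $\mathcal U_n$ is dense, and by Baire's theorem so is $\bigcap_n\mathcal U_n$. For $\psi$ in this intersection, a maximizing sequence of $J+\psi$ is Cauchy, and its limit is a maximum point.
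\end{proof}

\begin{rem}
Theorem \ref{T:Var} takes the place of the gauge-type function built in Lemma 3.2 of the arXiv version of \cite{CR}, which is not vertically differentiable everywhere. Take there $d=1$, $T=2$, $(t_0,x_0)=(0,0)$, $t=1$ and $x(s)=s$. At $(t,x+y1_{[t,T]})$, the map $\hat\chi_\infty$ is a function with positive derivative of $\E[\max\{1,|1+y|,|1+y-W_1|\}]$, and this expectation has a corner at $y=0$.
\end{rem}

\section{Crandall-Lions viscosity solutions without growth conditions}\label{S:Visc}

\subsection{Assumptions and definition}

We study the equation
\begin{equation}\label{PPDE}
\partial_tu+F(t,x,u,Du,D^2u)=0,\qquad(t,x)\in\Lambda,\ t<T,
\end{equation}
where $F\colon\Lambda\times\R\times\R^d\times\mathcal S(d)\to\R$ and $\mathcal S(d)$ is the space of symmetric matrices. Given $0<\nu\leq\kappa$ and $L\geq0$, let
\[
\M^+(q,X)=\tfrac\kappa2\tr X^++L|q|,\qquad \M^-(q,X)=\tfrac\nu2\tr X^+-\tfrac\kappa2\tr X^--L|q|,
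\]
where $X^\pm$ are the positive and negative parts of $X$. Both operators are positively homogeneous. The first is subadditive and the second is superadditive.

\medskip\noindent{\bf(A)} \emph{The map $F$ is continuous and has the following two properties.}
\begin{enumerate}[(i)]
\item \emph{If $r\geq r'$, then $F(p,r,q,X)-F(p,r',q',X')\leq\M^+(q-q',X-X')$.}
\item \emph{For each compact $\mathcal K\subset\Lambda\times\R$ there is a non-decreasing $\omega$, with $\omega(0+)=0$, such that
\[
F(t,x,r,q,X)-F(t,x',r,q,Y)\leq\omega\big(\beta\|x-x'\|_t^2+(1+|q|)\|x-x'\|_t\big)
\]
whenever $(t,x,r),(t,x',r)\in\mathcal K$, $q\in\R^d$, $\beta>0$ and}
\begin{equation}\label{matrix}
-3\beta\begin{pmatrix}\Id&0\\0&\Id\end{pmatrix}\leq\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\leq3\beta\begin{pmatrix}\Id&-\Id\\-\Id&\Id\end{pmatrix}.
\end{equation}
\end{enumerate}
Uniform parabolicity is required only for the counterexamples.

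\medskip\noindent{\bf(B)} \emph{The map $F(\cdot,0,0,0)$ is bounded and, if $r\geq r'$,}
\[
F(p,r,q,X)-F(p,r',q',X')\geq\M^-(q-q',X-X')-L(r-r').
\]

The heat equation satisfies {\bf(A)} and {\bf(B)} with $\nu=\kappa=1$ and $L=0$, since \eqref{matrix} gives $X\leq Y$. Condition (ii) is a local form of the usual structure condition \cite{CIL,TZ}. By the computation in Example 3.6 of \cite{CIL}, {\bf(A)} holds for the Isaacs operators
\[
\sup\inf\big\{\tfrac12\tr[\sigma\sigma^\top X]+b\cdot q-cr+f\big\}
\]
with bounded equicontinuous coefficients, if $\sigma\sigma^\top\leq\kappa\,\Id$, $|b|\leq L$, $c\geq0$, and $\sigma,b$ are uniformly Lipschitz for $\|\cdot\|_t$.

\begin{defn}\label{D:Visc}
An upper semicontinuous $u\colon\Lambda\to[-\infty,\infty)$ is a \textbf{viscosity subsolution} of \eqref{PPDE} if
\begin{equation}\label{sub}
\partial_t\varphi(p)+F\big(p,u(p),D\varphi(p),D^2\varphi(p)\big)\geq0
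\end{equation}
whenever $\varphi\in C^{1,2}$ and $u-\varphi$ has a finite local maximum on $\Lambda$ at $p=(t,x)$, with $t<T$. A map $w$ is a \textbf{viscosity supersolution} if $-w$ is a subsolution for the operator $-F(p,-r,-q,-X)$. A \textbf{viscosity solution} is a map with both properties.
\end{defn}

The reflected operator also satisfies {\bf(A)}(i). By Lemma \ref{L:Ito} and {\bf(A)}(i), classical sub- and supersolutions are viscosity sub- and supersolutions.

\begin{rem}
For a real-valued $u$ bounded from above, Definition \ref{D:Visc} is equivalent to that of \cite{CR}, which uses global maxima and test functions of polynomial growth. Indeed, let $u-\varphi$ have a local maximum at $p$. For small $\rho$ and large $A$, the map $\tilde\varphi=b_{p,\rho}\varphi+A(1-b_{p,\rho})$ is in $C_b^{1,2}$ and equals $\varphi$ near $p$, and $u-\tilde\varphi$ has a global maximum at $p$.
\end{rem}

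\subsection{Local theory}

Assumption {\bf(A)} is in force in this subsection. The first result compensates for the lack of local compactness.

\begin{prop}\label{P:Compact}
For every $p_0\in\Lambda$ and $\eps>0$ there is $V\colon\Lambda\to[0,\infty]$, with $V(p_0)\leq\eps$, such that:
\begin{enumerate}[\upshape 1)]
\item for each $R<\infty$, the set $\{V\leq R\}$ is compact and consists of continuations of $p_0$;
\item if $u$ is a subsolution, so is $u-V$; if $w$ is a supersolution, so is $w+V$.
\end{enumerate}
\end{prop}
\begin{proof}
The construction is carried out in Appendix \ref{AppA}.
\end{proof}

A map has a \emph{forward maximum} at $p_0$ if its restriction to the continuations of $p_0$ has a finite local maximum there. A function $\phi(t,y)$, of class $C^{1,2}$ near $(t_0,x_0(t_0))$ in $\R\times\R^d$, will be identified with the test function $\phi(t,x(t))$, after a cutoff.

\begin{lem}\label{L:Forward}
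If $u$ is a subsolution, then \eqref{sub} holds at every forward maximum $p=(t,x)$ of $u-\varphi$ with $t<T$.
\end{lem}
\begin{proof}
We may assume that $u(p)=\varphi(p)$, and that $u\leq\varphi$ at the continuations of $p$ in a closed ball $\mathcal B$ around $p$. Take $V$ from Proposition \ref{P:Compact} for the point $p$. On $\mathcal B$ we have $u-V-\varphi-\Gamma_p\leq-V-\Gamma_p$. So the left-hand side has compact superlevel sets, and it attains its maximum over $\mathcal B$ at some $p_\eps$. The maximum lies in $[-\eps,0]$, hence $\Gamma_p(p_\eps)\leq\eps$. As $\eps\to0$ it follows that $p_\eps\to p$ and $(u-V)(p_\eps)\to u(p)$. Write \eqref{sub} for $u-V$ at $p_\eps$, with test function $\varphi+\Gamma_p$, and pass to the limit.
\end{proof}

\begin{prop}\label{P:Diff}
Let $u$ be a subsolution and $w$ a supersolution. Let $p_0=(t_0,x_0)$, with $t_0<T$ and $u(p_0)>w(p_0)$. If $\phi(t,y)$ is of class $C^{1,2}$ and $u-w-\phi$ has a forward maximum at $p_0$, then
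\[
\partial_t\phi+\M^+(D\phi,D^2\phi)\geq0\qquad\text{at }(t_0,x_0(t_0)).
\]
\end{prop}
\begin{proof}
This is the content of Appendix \ref{AppB}.
\end{proof}

\section{Comparison theorem and uniqueness classes}\label{S:Comp}

\subsection{The main result}

We set $I_t(h):=\frac12\int_0^t|\dot h|^2ds$ if $h$ is absolutely continuous on $[0,t]$, and $I_t(h):=\infty$ otherwise.

\begin{defn}
A path $h\colon[0,\zeta)\to\R^d$, with $0<\zeta\leq T$, is \textbf{escaping} if $I_t(h)<\infty$ for all $t<\zeta$ and $h(t)$ has no limit in $\R^d$ as $t\uparrow\zeta$. Its \textbf{tube} of radius $\delta$ is $\cT_\delta(h):=\{(t,x)\in\hat\Lambda\colon t<\zeta,\ \|x-h\|_t<\delta\}$.
\end{defn}

By the Cauchy-Schwarz inequality, $I_t(h)\uparrow\infty$ as $t\uparrow\zeta$ along an escaping path.

\begin{defn}
Let $\Phi\geq0$ be defined on $\Lambda\cap\{t<T\}$. \textbf{Comparison holds with weight $\Phi$} if $u\leq w$ on $\Lambda$ for every subsolution $u$ and supersolution $w$ such that $u(T,\cdot)\leq w(T,\cdot)$ and, for some constant $C$, $u-w\leq C\Phi$ on $\{t<T\}$. A \textbf{non-negative null solution} is a classical solution $v\in C^{1,2}$ of \eqref{heat} with $\xi=0$, such that $v\geq0$ and $v\not\equiv0$ on $\Lambda$.
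\end{defn}

We call $G\colon\Lambda\cap\{t<T\}\to[1,\infty)$ \emph{regular} if for every $\eps>0$ there is $\delta>0$ such that
\begin{equation}\label{regular}
\|x-x'\|_t\leq\delta\quad\Longrightarrow\quad G(t,x)\leq(1+\eps)\,G(t,x').
\end{equation}
No regularity in $t$ is required. Every $G\geq1$ which is Lipschitz in $x$, uniformly in $t$, is regular, and so is its exponential. Sums, products and positive powers of regular maps are regular.

\begin{thm}\label{T:Main}
Suppose that {\bf(A)} holds. Let $G$ be regular, let $\lambda>0$, and define $\lambda^*(G)$ by \eqref{lambda}.
\begin{enumerate}[\upshape 1)]
\item If $\kappa\lambda<\lambda^*(G)$, comparison holds with weight $e^{\lambda G}$.
\item If {\bf(B)} holds and $\nu\lambda>\lambda^*(G)$, comparison fails with weight $e^{\lambda G}$.
\item For the heat equation, comparison holds with weight $e^{\lambda G}$ if $\lambda<\lambda^*(G)$, while for $\lambda>\lambda^*(G)$ there is a non-negative null solution $v\leq e^{\lambda G}$.
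\end{enumerate}
In particular, under {\bf(A)} and {\bf(B)}, comparison holds with weight $e^{\lambda G}$ for every $\lambda$ if and only if no escaping path satisfies $I_t(h)=O(G(t,h))$ as $t\uparrow\zeta$.
\end{thm}

The next two subsections prove the two halves of the theorem. Both use the function $\Theta_r(y):=(r^2-|y|^2)^{-1}$ for $|y|<r$, extended by $+\infty$. We have $D\Theta_r=2\Theta_r^2y$ and $D^2\Theta_r=2\Theta_r^2\Id+8\Theta_r^3yy^\top$, and $|D\Theta_r|\geq r\Theta_r^2$ when $|y|\geq r/2$. Therefore
\begin{equation}\label{Theta}
|D\Theta_r|+\|D^2\Theta_r\|\leq C_\delta\big(1+|D\Theta_r|^{3/2}\big)\qquad\text{for }|y|<r,\quad r\in[\delta/2,\delta].
\end{equation}

\subsection{Asymptotic paths}

\begin{thm}\label{T:Path}
Suppose that {\bf(A)} holds. Let $u$ be a subsolution and $w$ a supersolution, with $u(T,\cdot)\leq w(T,\cdot)$ and $u(t_0,x_0)>w(t_0,x_0)$. For every $\delta>0$ there are $\zeta\in(t_0,T]$, an escaping path $h$ on $[0,\zeta)$ and a continuous $\gamma\colon[0,\zeta)\to\R^d$, equal to $x_0$ on $[0,t_0]$, such that $|\gamma-h|<\delta$, $(u-w)(t,\gamma)>0$ for $t\geq t_0$, and
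\[
\liminf_{t\uparrow\zeta}\frac{\log\,(u-w)(t,\gamma)}{I_t(h)}\geq\frac1\kappa .
\]
\end{thm}

Write $z:=u-w$. The path $\gamma$ is assembled from the pieces given by the next lemma.

\begin{lem}\label{L:Stage}
For $\delta>0$ and $0<\mu<1/\kappa$ there is $K\geq1$ with the following property. Let $p_0=(t_0,x_0)$ and $M$ satisfy $0<z(p_0)<M$. Then there are a continuation $(t_1,x)$ of $p_0$ with $z(t_1,x)\geq M$, and a path $h$ equal to $x_0(t_0)$ on $[0,t_0]$, such that
\[
|x(s)-h(s)|<\delta,\qquad\log z(s,x)\geq\log z(p_0)+\mu I_s(h)-K,\qquad\forall\,s\in[t_0,t_1].
\]
\end{lem}
\begin{proof}
Let $\Theta=\Theta_\delta$. Since $\kappa<1/\mu$, by \eqref{Theta} there is $K'>0$ such that
\begin{equation}\label{Kprime}
\M^+\big(D\Theta,\,D\Theta D\Theta^\top+D^2\Theta\big)\leq\frac1{2\mu}|D\Theta|^2+K'-1\qquad\text{on }\{|y|<\delta\}.
\end{equation}
Take $V$ from Proposition \ref{P:Compact} with $V(p_0)\leq z(p_0)/2$, and set $z':=z-V$.

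\step{I} \emph{Good triples.} Consider triples $(t,x,h)$ in which $(t,x)$ continues $p_0$ and $h$ is a continuous path equal to $x_0(t_0)$ on $[0,t_0]$. We regard them as points $((t,x),(t,h))$ of $\Lambda\times\Lambda$. A triple is \emph{good} if
\begin{equation}\label{good}
z'(t,x)\geq\tfrac12z(p_0)\exp\big(\Theta(x(t)-h(t))-\Theta(0)+\mu I_t(h)-K'(t-t_0)\big).
\end{equation}
The left-hand side is upper semicontinuous and the right-hand side is lower semicontinuous, so the good triples form a closed set. Let $\cZ$ be the set of good triples with
\[
V(t,x)\leq M,\qquad\mu I_t(h)\leq\log\big(2M/z(p_0)\big)+K'T .
\]
It is compact, by Proposition \ref{P:Compact} and the Arzel\`a-Ascoli theorem. By \eqref{good}, it contains every good triple with $z(t,x)<M$, in particular the one with $t=t_0$.

\step{II} \emph{Every good triple has arbitrarily short good extensions.} Let $(t,x,h)$ be good. Then $z'(t,x)>0$, so $t<T$. Put $y=x(t)-h(t)$ and $q=D\Theta(y)$. Extend $h$ beyond $t$ by the affine function $\bar h(s)=h(t)+(s-t)q/\mu$, and define
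\[
\phi(s,a)=z'(t,x)\exp\Big(\Theta(a-\bar h(s))-\Theta(y)+\Big(\frac{|q|^2}{2\mu}-K'\Big)(s-t)\Big).
\]
At $(t,x(t))$ we have $\phi=z'(t,x)$ and $\partial_t\phi=-(|q|^2/(2\mu)+K')\phi$. Hence \eqref{Kprime} gives
\[
\partial_t\phi+\M^+(D\phi,D^2\phi)\leq-\phi<0 .
\]
By Proposition \ref{P:Diff}, applied to $u-V$ and $w$, the map $z'-\phi$ has no forward maximum at $(t,x)$. So there are continuations $(s,x')$ of $(t,x)$, arbitrarily close to it, with $z'(s,x')>\phi(s,x'(s))$. Necessarily $s>t$. Since $\mu(I_s(h)-I_t(h))=|q|^2(s-t)/(2\mu)$, the triple $(s,x',h)$ is good.

\step{III} \emph{Conclusion.} For $\eta>0$, let $\cZ_\eta$ consist of the $(t,x,h)\in\cZ$ such that every point of $[t_0,t]$ is at distance at most $\eta$ from some $s\in[t_0,t]$ with $(s,x,h)$ good. This set is closed and non-empty, so it has an element $(t_\eta,x_\eta,h_\eta)$ of maximal time. Step II provides a good extension $(s,x',h')$ of it with $d_\infty((s,x'),(t_\eta,x_\eta))<\eta$. If this extension were in $\cZ$, it would be in $\cZ_\eta$, against maximality. Therefore $z(s,x')\geq M$.

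Let $(t_1,x,h)$ be a limit point of $(t_\eta,x_\eta,h_\eta)$ as $\eta\downarrow0$. Upper semicontinuity gives $z(t_1,x)\geq M$. The limit lies in every $\cZ_\eta$, so the times $s$ with $(s,x,h)$ good form a closed dense subset of $[t_0,t_1]$. Thus \eqref{good} holds on the whole interval, and we can take $K=1+K'T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Path}]
For $n\geq0$ let $\delta_n=2^{-n-2}\delta$, and let $\mu_n\in(0,1/\kappa)$ increase to $1/\kappa$. Let $K_n$ be the corresponding constants of Lemma \ref{L:Stage}, and $\Sigma_n=K_0+\dots+K_n$. Starting from $p_0=(t_0,x_0)$, apply the lemma at $p_n$ with $\delta_n$, $\mu_n$ and a level $M>z(p_n)$ such that $\log M\geq(n+2)\Sigma_{n+1}$. We obtain a continuation $p_{n+1}$ of $p_n$, at a time $t_{n+1}>t_n$, and a path $h_n$. The points $p_n$ define a continuous path $\gamma$ on $[0,\zeta)$, where $\zeta=\lim t_n$.

On $[0,t_0]$ let $h$ be a smooth path within $\delta/4$ of $x_0$, and on $[t_n,t_{n+1}]$ let $\dot h=\dot h_n$. On this interval $(\gamma-h)(s)-(\gamma-h)(t_n)=\gamma(s)-h_n(s)$, which has norm less than $\delta_n$. Hence $|\gamma-h|<\delta$, and $\gamma-h$ has a limit at $\zeta$.

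Set $\ell(s)=\log z(s,\gamma)$, and $\mu(s)=\mu_n$ on $[t_n,t_{n+1})$. For $n\geq1$ and $s\in[t_n,t_{n+1}]$, the lemma gives
\[
\ell(s)\geq\ell(t_n)-K_n\geq n\Sigma_n,\qquad\ell(s)\geq\ell(t_0)+\frac12\int_{t_0}^s\mu(r)|\dot h(r)|^2dr-\Sigma_n .
\]
By the first inequality, $z(s,\gamma)\to\infty$ as $s\uparrow\zeta$. Since $z$ is locally bounded from above on $\Lambda$, the path $\gamma$ has no limit at $\zeta$. So $h$ is escaping, and $I_s(h)\to\infty$. The two inequalities together yield
\[
\Big(1+\frac1n\Big)\ell(s)\geq\ell(t_0)+\frac12\int_{t_0}^s\mu(r)|\dot h(r)|^2dr=\Big(\frac1\kappa+o(1)\Big)I_s(h).\qedhere
\]
\end{proof}

\subsection{Null solutions supported in a tube}

\begin{thm}\label{T:Null}
Suppose that {\bf(A)} and {\bf(B)} hold. For every escaping path $h$ and every $\delta>0$ there is a constant $C$ such that comparison fails with the weight
\[
\Phi(t,x)=\exp\big(I_t(h)/\nu+CI_t(h)^{3/4}\big)\ \text{ on }\cT_\delta(h),\qquad\Phi=0\ \text{ elsewhere.}
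\]
For the heat equation there is a non-negative null solution $v\leq\Phi$.
\end{thm}
\begin{proof}
\textsc{Step I}. \emph{Reductions.} Approximating $\dot h$ in $L^2$ on consecutive compact intervals, we find $\bar h\in C^1([0,\zeta);\R^d)$ with $\bar h(0)=h(0)$ and $\int_0^\zeta|\dot{\bar h}-\dot h|^2\leq1\wedge\delta^2/(4T)$. Then $\bar h$ is escaping, $\cT_{\delta/2}(\bar h)\subset\cT_\delta(h)$ and $I_t(\bar h)^{1/2}\leq I_t(h)^{1/2}+1$. So we may assume that $h$ is $C^1$.

We may also decrease $\delta$ so that $\limsup_{s,s'\uparrow\zeta}|h(s)-h(s')|>2\delta$. Every c\`adl\`ag $x$ has a left limit at $\zeta$, hence $|x(s)-h(s)|>\delta$ for some $s<\zeta$. It follows that every point of $\hat\Lambda$ with $t\geq\zeta$ has a neighbourhood disjoint from $\cT:=\cT_\delta(h)$.

\step{II} \emph{A subsolution which is positive exactly on $\cT$.} For $r\in[\delta/2,\delta]$ and $t<\zeta$, let
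\[
f_r(t,x)=\exp\big(\Xi(t)-\Theta_r(x(t)-h(t))\big),\qquad\Xi(t)=\frac{I_t(h)}\nu+K\int_0^t\big(1+|\dot h|^{3/2}\big)ds .
\]
This is a $C^{1,2}$ function of $(t,x(t))$. We claim that, for a large $K$ independent of $r$, it satisfies
\begin{equation}\label{minimal}
\partial_tf+\M^-(Df,D^2f)-Lf\geq0 .
\end{equation}
Where $f_r=0$, its derivatives vanish. Elsewhere, put $q=D\Theta_r(x(t)-h(t))$. By \eqref{Theta}, the left-hand side divided by $f_r$ is at least
\[
\frac{|\dot h|^2}{2\nu}+K\big(1+|\dot h|^{3/2}\big)-|\dot h||q|+\frac\nu2|q|^2-C\big(1+|q|^{3/2}\big).
\]
There is $C'$ such that the last three terms have non-negative sum when $|q|\geq C'(1+|\dot h|)$. For the remaining $q$, use $|\dot h||q|\leq|\dot h|^2/(2\nu)+\nu|q|^2/2$ and take $K$ large. This proves the claim.

Let $r_j=(1-2^{-j})\delta$. Let $\chi_j\colon[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,r_{j+1}]$ and to $0$ on $[\delta,\infty)$. Define
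\[
U(t,x)=\sum_{j\geq1}2^{-j}\chi_j(\|x-h\|_t)\,f_{r_j}(t,x)\ \text{ for }t<\zeta,\qquad U=0\ \text{ for }t\geq\zeta .
\]
The factor $\chi_j(\|x-h\|_t)$ is frozen on the support of $f_{r_j}$, so Lemma \ref{L:Frozen} applies to each term. The series and its derivatives converge uniformly on $\{t\leq t'\}$, for each $t'<\zeta$. Together with Step I, this gives $U\in C^{1,2}$. We have $U>0$ on $\cT$, while $U$ and its derivatives vanish outside $\cT$. By superadditivity, $U$ satisfies \eqref{minimal}. By H\"older's inequality, $U\leq e^{KT}\Phi$ for a suitable constant $C$ in $\Phi$.

\step{III} \emph{Failure of comparison.} Let $B=\sup|F(\cdot,0,0,0)|$, $w=B(T-t)$ and $u=AU-w$, with $A>0$. Since $F$ is non-increasing in $r$, the map $w$ is a classical supersolution. By {\bf(B)} and \eqref{minimal},
\[
\partial_tu+F(p,u,Du,D^2u)\geq B+F(p,-w,0,0)\geq0 .
\]
Both maps vanish at $t=T$, and $u-w\leq AU$. For large $A$ we have $u>w$ at the point $(0,h)$.

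\step{IV} \emph{The heat equation.} Here \eqref{minimal} says that $k:=(\partial_tU+\frac12\tr D^2U)/U$ is non-negative on $\cT$. Define
\[
E(t,x)=\exp\Big(-\int_0^tk(s,x)\,ds\Big)\ \text{ on }\cT,\qquad E=0\ \text{ elsewhere,}\qquad v=EU .
\]
Lemma \ref{L:Running} applies with $\mathcal O=\cT$, because $\|x-h\|_t$ is continuous on $\{t<\zeta\}$ and non-decreasing in $t$. So $E$ is continuous on $\cT$, and there
\begin{equation}\label{vder}
Dv=E\,DU,\qquad D^2v=E\,D^2U,\qquad\partial_tv=E(\partial_tU-kU)=-\tfrac12E\tr D^2U .
\end{equation}
At a point outside $\cT$, the map $U$ and its derivatives vanish. The bound $0\leq v\leq U$ shows that $\partial_tv$ and $Dv$ exist and vanish there. The bound $|Dv|\leq|DU|$ then shows the same for $D^2v$. Since $0\leq E\leq1$, it follows from \eqref{vder} that $v$ and its derivatives are continuous on $\hat\Lambda$, and that $\partial_tv+\frac12\tr D^2v=0$. Thus $e^{-KT}v$ is the required solution.
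\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{T:Main}]
1) Suppose that comparison fails for a pair $u,w$ with $u-w\leq Ce^{\lambda G}$. Fix $\eps>0$, take $\delta$ from \eqref{regular}, and take $h,\gamma$ from Theorem \ref{T:Path}. As $t\uparrow\zeta$,
\[
\big(1/\kappa+o(1)\big)I_t(h)\leq\log C+\lambda G(t,\gamma)\leq\log C+\lambda(1+\eps)G(t,h).
\]
Since $I_t(h)\to\infty$, we get $\lambda^*(G)\leq\kappa\lambda(1+\eps)$ for every $\eps$. This is a contradiction.

2) Choose $\eps>0$ and $\lambda'>\lambda^*(G)$ with $(1+\eps)^2\lambda'\leq\nu\lambda$. There is an escaping $h$ with $I_t(h)\leq C+\lambda'G(t,h)$ on $[0,\zeta)$. Take $\delta$ from \eqref{regular}. On $\cT_\delta(h)\cap\Lambda$, the weight of Theorem \ref{T:Null} satisfies
\[
\Phi(t,x)\leq C'e^{(1+\eps)I_t(h)/\nu}\leq C''e^{\lambda G(t,x)},
\]
and it vanishes elsewhere. So comparison fails with weight $e^{\lambda G}$.

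3) Take $\nu=\kappa=1$ above, and use the last assertion of Theorem \ref{T:Null}.

The final statement follows from 1) and 2), since the condition in it means that $\lambda^*(G)=\infty$.
\end{proof}

\begin{rem}
(i) Continuity of $G$ cannot replace \eqref{regular} in item 3). Let $G=1+\min\{\|x\|_t^3,1/|x(0)|\}$, and let $\mathbf e$ be a unit vector. The path $h(t)=((T-t)^{-2}-T^{-2})\mathbf e$ shows that $\lambda^*(G)=0$. A non-negative null solution is positive at some point with $x(0)\neq0$. By Theorem \ref{T:Path} it is unbounded on the continuations of that point, where $G$ is bounded.

(ii) Let $G=(T/(T-t))^a$, with $a>0$. If $a<1$, the Cauchy-Schwarz inequality on dyadic intervals shows that $I_t(h)=O(G)$ forces $h$ to have finite length, so $\lambda^*(G)=\infty$. If $a\geq1$, the paths $\eps\log(T-t)\mathbf e$ give $\lambda^*(G)=0$. This agrees with the finite-dimensional example of \cite{CK}.
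\end{rem}

\subsection{Explicit classes}

For $-1\leq\alpha<1/2$ define
\[
N_\alpha(t,x)=\begin{cases}
\|x\|_{L^m(0,t)},\quad m=-1/\alpha,&\alpha<0,\\
\|x\|_t,&\alpha=0,\\
\|x\|_t+\displaystyle\sup_{s<r\leq t}\frac{(|x(r)-x(s)|-1)^+}{(r-s)^\alpha},\qquad&\alpha>0.
\end{cases}
\]
For $\alpha>0$, this map is finite on $\Lambda$ but unbounded on $\{\|x\|_t\leq1\}$.

\begin{cor}\label{C:Tests}
Suppose that {\bf(A)} holds, and let $g\colon[0,\infty)\to[1,\infty)$ be non-decreasing. If
\begin{equation}\label{test}
\int_1^\infty\Big(\frac{r^2}{g(r)}\Big)^{1/(1-2\alpha)}\,\frac{dr}r=\infty,
\end{equation}
then comparison holds with weight $e^{g(N_\alpha)}$. If the integral is finite and {\bf(B)} holds, comparison fails with this weight. For the heat equation there is then a non-negative null solution $v\leq e^{g(N_\alpha)}$.
\end{cor}

For example, $g(r)=1+r^2\log^a(2+r)$, with $a\geq0$, is admissible exactly when $a\leq1-2\alpha$.

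\begin{proof}
By monotonicity of $g$, \eqref{test} is equivalent to $\sum_ka_k=\infty$, where $a_k=(4^k/g(2^k))^{1/(1-2\alpha)}$.

\step{I} \emph{Sufficiency.} Suppose that comparison fails. Theorem \ref{T:Path}, with $\delta=1/2$, gives $h,\gamma$ such that $I_t(h)\leq Cg(N_\alpha(t,\gamma))$ on $[0,\zeta)$. Let
\[
n(t)=\|h\|_{L^m(0,t)}\ \text{ if }\alpha<0,\qquad n(t)=\sup_{s<r\leq t}\frac{|h(r)-h(s)|}{(r-s)^\alpha}\ \text{ if }\alpha\geq0 .
\]
Then $N_\alpha(t,\gamma)\leq C(1+n(t))$. For $\alpha\geq0$ and $t<t'$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{holder}
n(t')\leq n(t)+\big(2I_{t'}(h)\big)^{1/2}(t'-t)^{1/2-\alpha}.
\end{equation}
In all cases $n$ is continuous and non-decreasing, and it is unbounded because $I_t(h)\to\infty$. Let $t_k$ be the first time at which $n=2^k$, and put $\tau_k=t_{k+1}-t_k$ and $J_k=I_{t_{k+1}}(h)$. We claim that, for large $k$,
\begin{equation}\label{dyadic}
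4^k\leq C\,J_k\,\tau_k^{1-2\alpha}.
\end{equation}
For $\alpha\geq0$ this is \eqref{holder}. For $\alpha<0$, integrate the derivative of $|h|^{(m+2)/2}$ and use the Cauchy-Schwarz inequality. This gives $|h|^{m+2}\leq C2^{km}J_k$ on $[0,t_{k+1}]$. Hence
\[
2^{km}\leq\int_{t_k}^{t_{k+1}}|h|^mds\leq C\tau_k\big(2^{km}J_k\big)^{m/(m+2)},
\]
which is \eqref{dyadic}. Now $J_k\leq Cg(2^{k+j})$ for a fixed integer $j$. So $a_{k+j}\leq C\tau_k$ for large $k$, and $\sum_ka_k<\infty$.

\step{II} \emph{Necessity.} Suppose that $\sum_ka_k<\infty$. For a constant $B\geq1$, let $\tau_k=B\sum_{j\geq0}2^{-|j-k|/2}a_j$. This sequence is summable, $\tau_k\geq Ba_k$, and $2^{-1/2}\leq\tau_{k+1}/\tau_k\leq2^{1/2}$. The numbers $H_k=2^{k+3}\tau_k^\alpha$ therefore satisfy $2^{1/2}\leq H_{k+1}/H_k\leq2^{3/2}$. Choose $k_0$ with $\zeta:=\sum_{k\geq k_0}\tau_k\leq T$. Put $t_{k_0}=0$ and $t_{k+1}=t_k+\tau_k$, and let $h$ be the piecewise affine path with $h(t_k)=H_k\mathbf e$. It is escaping.

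Its action on $[t_k,t_{k+1}]$ is at most $2H_k^2/\tau_k$, and these numbers grow at least by the factor $2^{1/2}$. Thus, with an absolute constant $C_0$,
\[
I_t(h)\leq C_04^k\tau_k^{2\alpha-1}\leq C_0B^{2\alpha-1}g(2^k)\qquad\text{for }t\leq t_{k+1}.
\]
Let $(t,x)\in\cT_1(h)\cap\Lambda$ with $t\geq t_k$. On $[t_{k-1},t_k]$ we have $|x|\geq H_{k-1}-1$, and the increment of $x$ is at least $(2^{1/2}-1)H_{k-1}-2$ in norm. So $N_\alpha(t,x)\geq\frac14H_{k-1}\tau_{k-1}^{-\alpha}=2^k$ when $k$ is large. Choose $B$ with $C_0B^{2\alpha-1}\leq\nu/2$. Then $2I_t(h)/\nu\leq C+g(N_\alpha(t,x))$ on the tube, and Theorem \ref{T:Null} concludes the proof.
\end{proof}

The next class, defined by a truncated action, has a finite and positive critical constant.

\begin{cor}
Let $\mathcal A(t,x):=\inf\{I_t(f)\colon\|f-x\|_t\leq1\}$. For the heat equation, comparison holds with weight $e^{\lambda\mathcal A}$ if $0<\lambda<1$. If $\lambda>1$, there is a non-negative null solution $v\leq e^{\lambda\mathcal A}$.
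\end{cor}
\begin{proof}
In Theorem \ref{T:Path} with $\delta=1$ we have $\mathcal A(t,\gamma)\leq I_t(h)$, which gives the first claim. For the second, let $h(t)=\mathbf e/(T-t)$, so that $I_t(h)\sim(T-t)^{-3}/6$. If $\|f-h\|_t\leq2$ and $I_t(f)<\infty$, convexity and an integration by parts give
\[
I_t(f)\geq I_t(h)+\int_0^t\dot h\cdot(\dot f-\dot h)\,ds\geq I_t(h)-4(T-t)^{-2}.
\]
So $\mathcal A\geq(1-o(1))I_t(h)$ on $\cT_1(h)$ as $t\uparrow T$, and Theorem \ref{T:Null} applies.
\end{proof}

We end with the terminal value problem \eqref{heat}.

\begin{cor}
Let $\xi$ be continuous, with $|\xi(x)|\leq Ce^{c\|x\|_T^2}$ for some $0\leq c<1/(2T)$. Then
\[
v(t,x):=\E\big[\xi(W^{t,x})\big],\qquad W^{t,x}:=x(\cdot\wedge t)+W_{\cdot\vee t}-W_t,
\]
is a viscosity solution of \eqref{heat}. It is the only one whose absolute value is bounded by $e^{g(\|x\|_t)}$ for some non-decreasing $g\geq1$ with $\int_1^\infty r\,dr/g(r)=\infty$.
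\end{cor}
\begin{proof}
The process $W^{t,x}$ has the law of $x(\cdot\wedge t)+W_{(\cdot-t)^+}$, which depends continuously on $(t,x)$. By Doob's inequality, $\E[e^{c'\|W\|_T^2}]<\infty$ for $c<c'<1/(2T)$. Hence $v$ is continuous, by dominated convergence, and $|v|\leq e^{C(1+\|x\|_t^2)}$.

By independence of the increments, $v(s,W^{t,x})$ is a continuous martingale on $[t,T]$. Optional stopping at $\tau_r$, together with Lemma \ref{L:Ito} for $b=0$ and $\sigma=\Id$, gives both viscosity inequalities.

Finally, if $\sum_k4^k/g(2^k)=\infty$, then $\sum_k\min\{1,4^k/g(2^k)\}=\infty$. So $g(r)+C(1+r^2)$ satisfies \eqref{test} with $\alpha=0$, and uniqueness follows from Corollary \ref{C:Tests}.
\end{proof}

\appendix

\section{A Lyapunov function with compact sublevel sets}\label{AppA}

A \emph{barrier} is a non-negative $P\in C_b^{1,2}$ such that $\partial_tP+\M^+(DP,D^2P)\leq0$ for $t<T$. The barriers form a convex cone.

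\begin{lem}\label{L:Barrier}
Let $p_0=(t_0,x_0)\in\Lambda$ and $\rho>0$. There are barriers $P$, with $P(p_0)$ arbitrarily small, such that the set $\Lambda\cap\{P<1\}$ is covered by finitely many balls of radius $7\rho$ and its points satisfy $t>t_0-\rho$ and $\|x-x_0\|_{t\wedge t_0}<6\rho$.
\end{lem}
\begin{proof}
Let $\vartheta(y)=\theta(|y|/\rho)$ and $m(y)=\M^+(-D\vartheta(y),-D^2\vartheta(y))$. We take $P=P^1+P^2$, with the two terms defined below.

\step{I} \emph{The covering.} For $k>0$ set
\[
h_k(t,x)=e^{-kt}\Big(x_0(0)+k\int_0^te^{ks}x(s)\,ds\Big),\qquad y_k=x(t)-h_k,\qquad S_k=\sup_{s\leq t}|y_k(s,x)| .
\]
By Lemma \ref{L:Running} these maps are continuous, with $\partial_ty_k=-ky_k$ and $Dy_k=\Id$. The factor $c_1=\theta(S_k/(3\rho))$ is frozen on the support of $\vartheta(y_k)$. Hence $P^1:=1-c_1\vartheta(y_k)+\eps(T-t)$ belongs to $C_b^{1,2}$, and
\[
\partial_tP^1+\M^+(DP^1,D^2P^1)=c_1\big[k\,y_k\cdot D\vartheta(y_k)+m(y_k)\big]-\eps .
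\]
We have $y\cdot D\vartheta(y)\leq0$. Where equality holds, $m(y)=0$, because the zeros of $\theta'\leq0$ are zeros of $\theta''$. So $y\cdot D\vartheta$ is bounded away from zero on the compact set $\{m\geq\eps\}$, and $P^1$ is a barrier for large $k$.

The uniform continuity of $x_0$ gives $S_k(p_0)\to0$ as $k\to\infty$. Thus $P^1(p_0)\leq\eps T$ for large $k$. If $(t,x)\in\Lambda$ and $P^1(t,x)<1$, then $S_k<6\rho$. On $[0,t]$, the path $x$ is then within $6\rho$ of $h_k(\cdot,x)$, which starts at $x_0(0)$ and is $6k\rho$-Lipschitz. The Arzel\`a-Ascoli theorem gives the covering.

\step{II} \emph{The initial segment.} Let $a=x_0(t_0)$. Choose $0<\eta<\rho/2$ so small that $|x_0(s)-a|<\rho$ for $t_0-2\eta\leq s\leq t_0$. Set
\[
f=\theta\Big(\frac{t_0-t}\eta\Big)\Big[1-\theta\Big(\frac{t-t_0}\eta\Big)\big(1-\vartheta(x(t)-a)\big)\Big],\qquad c_2=\theta\Big(\frac{\|x-x_0\|_{t\wedge t_0}}{3\rho}\Big).
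\]
The factor $c_2$ is continuous, and frozen for $t>t_0$. At a point of the support of $f$ with $t\leq t_0$ we have $|x(t)-x_0(t)|<3\rho$, so $c_2$ is frozen there as well. Moreover $\partial_tf\geq0$, and $\M^+(-Df,-D^2f)\leq A1_{\{|t-t_0|\leq2\eta\}}$ with $A=\max m$. Therefore
\[
P^2:=1-c_2f+A\int_t^T\theta\Big(\frac{|s-t_0|}{2\eta}\Big)ds
\]
is a barrier, and $P^2(p_0)\leq4A\eta$. Where $P^2<1$ we have $c_2f>0$, which gives the two inequalities in the statement.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Compact}]
Let $P_j$ be given by Lemma \ref{L:Barrier} with $\rho=1/j$ and $jP_j(p_0)\leq2^{-j}\eps$. Set $V_n=\sum_{j\leq n}jP_j$ and $V=\sup_nV_n$. Then $V$ is lower semicontinuous and $V(p_0)\leq\eps$.

Suppose that $V_n(p_n)\leq R$ for all $n$. Then $P_j(p_n)<1$ whenever $n\geq j>R$. So the sequence $(p_n)$ is totally bounded, and its limit points are continuations of $p_0$. This proves item 1) in particular.

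For item 2), by symmetry it suffices to consider $u-V$, which is upper semicontinuous. Let $u-V-\varphi$ have a finite local maximum, equal to $m_0$, at a point $p$ of $\{t<T\}$. After adding $\Gamma_p$ to $\varphi$, we can choose a closed ball $\mathcal B\subset\{t<T\}$ around $p$ on which $p$ is the only maximum point and $u-\varphi$ is bounded from above. Apply Theorem \ref{T:Var} to $u-V_n-\varphi$, set equal to $-\infty$ outside $\mathcal B$. We get $\psi_n$, with $\|\psi_n\|_{1,2}\leq1/n$, and a maximum point $p_n$ of $u-V_n-\varphi+\psi_n$ on $\mathcal B$. Since $V_n\leq V$,
\begin{equation}\label{almost}
(u-V_n-\varphi)(p_n)\geq m_0-2/n .
\end{equation}
Hence $V_n(p_n)$ is bounded, and along a subsequence $p_n\to p'\in\mathcal B$. As $(V_n)$ is an increasing sequence of continuous maps, $\liminf V_n(p_n)\geq V(p')$. So \eqref{almost} forces $p'=p$ and $(u-V_n)(p_n)\to(u-V)(p)$.

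For large $n$ the point $p_n$ is interior to $\mathcal B$. Write \eqref{sub} for $u$ at $p_n$, with test function $\varphi_n+V_n$, where $\varphi_n=\varphi-\psi_n$. Since $V_n$ is a barrier, {\bf(A)}(i) gives
\[
\partial_t\varphi_n(p_n)+F\big(p_n,(u-V_n)(p_n),D\varphi_n(p_n),D^2\varphi_n(p_n)\big)\geq0 .
\]
Letting $n\to\infty$, we obtain \eqref{sub} for $u-V$ at $p$.
\end{proof}

\section{The difference of a subsolution and a supersolution}\label{AppB}

We use the parabolic semijets $\mathcal P^{2,\pm}$ of \cite{CIL}, their closures $\overline{\mathcal P}^{2,\pm}$, and the following case of Theorem 8.3 in \cite{CIL}, with time reversed and with parameter $1/\beta$.

\begin{thm}[\cite{CIL}]\label{T:Sums}
Let $u_1$ and $-u_2$ be real-valued and upper semicontinuous near the points $(\hat t,\hat y_1)$ and $(\hat t,\hat y_2)$ of $\R\times\R^d$, respectively. Let $\psi\in C^2(\R^d)$ and $\beta>0$, with $\|D^2\psi\|\leq\beta$. Suppose that $u_1(t,y_1)-u_2(t,y_2)-\psi(y_1-y_2)$ has a local maximum at $(\hat t,\hat y_1,\hat y_2)$. Suppose also that, near these points, the time components of the superjets of $u_1$ and $-u_2$ are bounded from below whenever the values and the other components stay bounded. Then there are $b\in\R$ and matrices $X,Y$ satisfying \eqref{matrix} such that, with $q=D\psi(\hat y_1-\hat y_2)$,
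\[
(b,q,X)\in\overline{\mathcal P}^{2,+}u_1(\hat t,\hat y_1),\qquad(b,q,Y)\in\overline{\mathcal P}^{2,-}u_2(\hat t,\hat y_2).
\]
\end{thm}

\begin{proof}[Proof of Proposition \ref{P:Diff}]
Suppose that the inequality fails.

\step{I} \emph{Localization.} Let $a=x_0(t_0)$. Normalize $\phi$ so that $\phi(t_0,a)=(u-w)(p_0)>0$, and add $(t-t_0)^2+|y-a|^4$ to it. Let $Q=\{|t-t_0|\leq r,\ |y-a|\leq r\}$. Let $\cN$ be the closed set of continuations $(t,x)$ of $p_0$ whose graph over $[t_0,t]$ lies in $Q$. For small $r$ and some $c>0$, we have $t_0+r<T$ and
\[
\phi>0,\qquad\partial_t\phi+\M^+(D\phi,D^2\phi)\leq-c\qquad\text{on }Q .
\]
Moreover $u$ and $-w$ are bounded from above on $\cN$, and $u-w-\phi\leq-(t-t_0)^2-|x(t)-a|^4$ there.

Take $V$ from Proposition \ref{P:Compact} with $2V(p_0)<\min\{r^2,r^4,\min_Q\phi\}$, and replace $u,w$ by $u-V,w+V$. Now $u$ and $-w$ have compact superlevel sets in $\cN$. The maximum $m_0$ of $u-w-\phi$ over $\cN$ is at least $-2V(p_0)$. So at every maximum point $u>w$, and $(t,x(t))$ is interior to $Q$.

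\step{II} \emph{Doubling.} For $\sigma>0$ and $y\in\R^d$ let
\[
\Psi(\sigma,y)=|y|^2+\sigma^{-2}\big((\sigma-2|y|^2)^+\big)^3 .
\]
Then $\Psi\geq\sigma/8$ and $\Psi(\sigma,0)=\sigma$. The map $\Psi(\sigma,\cdot)$ is $C^2$, and scaling gives $\|D_y^2\Psi\|\leq C_0$ and $|D_y\Psi|\leq C_0|y|$, with $C_0$ independent of $\sigma$. Consider
\[
u(t,x)-w(t,x')-\phi(t,x(t))-n\Psi\big(\|x-x'\|_t^2\vee n^{-2},\,x(t)-x'(t)\big),\qquad(t,x),(t,x')\in\cN .
\]
Its supremum is at least $m_0-1/n$. It is therefore attained, at a point $(t_n,x_n,x_n')$ of a compact set independent of $n$, and the values $u(t_n,x_n)$ and $w(t_n,x_n')$ are bounded. Let $\sigma_n=\|x_n-x_n'\|_{t_n}^2\vee n^{-2}$.

Since $n\sigma_n$ is bounded, along a subsequence $(t_n,x_n)$ and $(t_n,x_n')$ have a common limit $\bar p$. By semicontinuity, $\bar p$ maximizes $u-w-\phi$ on $\cN$, and
\[
n\sigma_n\to0,\qquad u(t_n,x_n)-w(t_n,x_n')\to(u-w)(\bar p)>0 .
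\]
Fix $n$ so large that $u(t_n,x_n)>w(t_n,x_n')$ and that $(t_n,y_n)$ and $(t_n,y_n')$ are interior to $Q$, where $y_n=x_n(t_n)$ and $y_n'=x_n'(t_n)$.

\step{III} \emph{Reduction to finite dimension.} Let $\cN_1$ be the set of continuations $(t,x)$ of $(t_n,x_n)$ with $t\leq t_n+\eta$ and $|x-y_n|\leq\eta$ on $[t_n,t]$. Define $\cN_2$ in the same way from $(t_n,x_n')$. For small $\eta$ both sets lie in $\cN$, and for $(t,x)\in\cN_1$ and $(t,x')\in\cN_2$ the penalty equals $n\Psi(\sigma_n,x(t)-x'(t))$. Indeed, if $|y_n-y_n'|^2<\sigma_n$, its first argument stays equal to $\sigma_n$. If $|y_n-y_n'|^2=\sigma_n$, both expressions equal $n|x(t)-x'(t)|^2$.

On the open cylinders of size $\eta$ centred at $(t_n,y_n)$ and $(t_n,y_n')$, respectively, define
\begin{align*}
\tilde u(t,y)&=(-R)\vee\sup\{u(t,x)\colon(t,x)\in\cN_1,\ x(t)=y\},\\
\tilde w(t,y)&=R\wedge\inf\{w(t,x)\colon(t,x)\in\cN_2,\ x(t)=y\}.
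\end{align*}
By the compactness of the superlevel sets, $\tilde u$ and $-\tilde w$ are upper semicontinuous. For large $R$, the function $(\tilde u-\phi)(t,y)-\tilde w(t,y')-n\Psi(\sigma_n,y-y')$ has a maximum at $(t_n,y_n,y_n')$, where $\tilde u=u(t_n,x_n)>-R$ and $\tilde w=w(t_n,x_n')<R$.

Let $(b,q,X)\in\mathcal P^{2,+}\tilde u(t,y)$. If $\tilde u(t,y)=-R$, then $(t,y)$ is a minimum point of $\tilde u$, so $b=0$. Otherwise the supremum is attained at some $(t,x)\in\cN_1$, and all continuations of $(t,x)$ close to it belong to $\cN_1$. So $u-\varphi$ has a forward maximum at $(t,x)$, where $\varphi$ is the polynomial with jet $(b+\eps,q,X+\eps\Id)$ at $(t,y)$. Lemma \ref{L:Forward} gives, as $\eps\downarrow0$,
\begin{equation}\label{jet}
b+F\big(t,x,\tilde u(t,y),q,X\big)\geq0 .
\end{equation}
The points $(t,x)$ which occur here lie in a compact set. They converge to $(t_n,x_n)$ as $t\to t_n$, because this is the only point of $\cN_1$ with time $t_n$. The symmetric statements hold for $\tilde w$.

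\step{IV} \emph{Conclusion.} By Step III and the continuity of $F$, Theorem \ref{T:Sums} applies to $\tilde u-\phi$ and $\tilde w$, with $\psi=n\Psi(\sigma_n,\cdot)$ and $\beta=C_0n$. Passing to the limit in \eqref{jet} and in its counterpart for $\tilde w$, we obtain
\[
b+\partial_t\phi+F\big(t_n,x_n,u(t_n,x_n),q+D\phi,X+D^2\phi\big)\geq0\geq b+F(t_n,x_n',w_n,q,Y).
\]
Here $w_n=w(t_n,x_n')$, $|q|\leq C_0n\sigma_n^{1/2}$, and the derivatives of $\phi$ are evaluated at $(t_n,y_n)$. We subtract, and use first {\bf(A)}(i) and then {\bf(A)}(ii), on a compact set independent of $n$:
\[
c\leq F(t_n,x_n,w_n,q,X)-F(t_n,x_n',w_n,q,Y)\leq\omega\big(2C_0n\sigma_n+\sigma_n^{1/2}\big).
\]
The right-hand side tends to zero along the subsequence, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Car} L. Carleson. Asymptotic paths for subharmonic functions in $\R^n$. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.}, 2:35--39, 1976.
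\bibitem{CK} S.-Y. Chung and D. Kim. An example of nonuniqueness of the Cauchy problem for the heat equation. \emph{Comm. Partial Differential Equations}, 19:1257--1261, 1994.
\bibitem{CF} R. Cont and D.-A. Fourni\'e. Change of variable formulas for non-anticipative functionals on path space. \emph{J. Funct. Anal.}, 259:1043--1072, 2010.
\bibitem{CGRR} A. Cosso, F. Gozzi, M. Rosestolato, and F. Russo. Path-dependent Hamilton-Jacobi-Bellman equation: uniqueness of Crandall-Lions viscosity solutions. arXiv:2107.05959.
\bibitem{CR} A. Cosso and F. Russo. Crandall-Lions viscosity solutions for path-dependent PDEs: the case of heat equation. \emph{Bernoulli}, 28:481--503, 2022. Numbering as in arXiv:1911.13095.
\bibitem{CIL} M. G. Crandall, H. Ishii, and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.}, 27:1--67, 1992.
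\bibitem{DGZ} R. Deville, G. Godefroy, and V. Zizler. A smooth variational principle with applications to Hamilton-Jacobi equations in infinite dimensions. \emph{J. Funct. Anal.}, 111:197--212, 1993.
\bibitem{Dup} B. Dupire. Functional It\^o calculus. \emph{Quant. Finance}, 19:721--729, 2019.
\bibitem{EKTZ} I. Ekren, C. Keller, N. Touzi, and J. Zhang. On viscosity solutions of path dependent PDEs. \emph{Ann. Probab.}, 42:204--236, 2014.
\bibitem{FK} J. Feng and T. G. Kurtz. \emph{Large Deviations for Stochastic Processes}. American Mathematical Society, 2006.
\bibitem{Fle} W. H. Fleming. Exit probabilities and optimal stochastic control. \emph{Appl. Math. Optim.}, 4:329--346, 1978.
\bibitem{Fol} H. F\"ollmer. The exit measure of a supermartingale. \emph{Z. Wahrsch. Verw. Gebiete}, 21:154--166, 1972.
\bibitem{Gom} M. I. Gomoyunov. Path-dependent Hamilton-Jacobi equations: uniqueness results for viscosity solutions defined via families of compact sets. arXiv:2604.25305.
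\bibitem{Gri} A. Grigor'yan. Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds. \emph{Bull. Amer. Math. Soc.}, 36:135--249, 1999.
\bibitem{HL} F. He and M.-C. Lee. On the uniqueness for the heat equation on complete Riemannian manifolds. arXiv:1910.10894.
\bibitem{IW} K. It\^o and S. Watanabe. Transformation of Markov processes by multiplicative functionals. \emph{Ann. Inst. Fourier}, 15:13--30, 1965.
\bibitem{LRW} J. Lewis, J. Rossi, and A. Weitsman. On the growth of subharmonic functions along paths. \emph{Ark. Mat.}, 22:109--119, 1984.
\bibitem{RTZ} Z. Ren, N. Touzi, and J. Zhang. Comparison of viscosity solutions of fully nonlinear degenerate parabolic path-dependent PDEs. arXiv:1511.05910.
\bibitem{Tac} S. T\"acklind. Sur les classes quasianalytiques des solutions des \'equations aux d\'eriv\'ees partielles du type parabolique. \emph{Nova Acta Soc. Sci. Upsal. (4)}, 10:1--57, 1936.
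\bibitem{TZ} S. Tang and J. Zhou. Viscosity solutions of second order path-dependent partial differential equations and applications. arXiv:2405.06309.
\bibitem{Tyc} A. Tychonoff. Th\'eor\`emes d'unicit\'e pour l'\'equation de la chaleur. \emph{Mat. Sb.}, 42:199--216, 1935.
\bibitem{Wid} D. V. Widder. Positive temperatures on an infinite rod. \emph{Trans. Amer. Math. Soc.}, 55:85--95, 1944.
\bibitem{Zho} J. Zhou. Viscosity solutions to second order path-dependent Hamilton-Jacobi-Bellman equations and applications. \emph{Ann. Appl. Probab.}, 33:5564--5612, 2023.
\end{thebibliography}

\end{document}
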